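# The Bosonic Functional Determinant Approach for an Interacting Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bosonic functional determinant approach (FDA) expresses the dynamical overlap of a static impurity through single-particle operators. Its existing derivation applies to an ideal gas and fixes the number of condensed particles by hand. We prove the formula for an interacting gas. At every nonzero temperature, the exact real-time overlap converges to the FDA expression when the thermodynamic limit is taken first and the gas parameter is then sent to zero. The impurity potential may have either sign and any strength, and it may support bound states. The result holds in the canonical and the grand canonical ensemble, so an arbitrarily weak repulsion removes the grand-canonical catastrophe from this observable. The known contact spectra follow in a subsequent zero-range limit. For repulsive coupling, we also obtain the limiting spectrum of an impurity of finite mass.

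## I. Introduction

Solvable models owe much of their value to the real systems they approximate. An immobile impurity in an ideal Bose gas is a good example. It can be treated at arbitrary coupling [1, 2], and its rf spectra reproduce the main qualitative features seen in box-trapped gases, including a line that narrows with rising temperature near unitarity [3].

These spectra are computed with the bosonic FDA of Drescher, Salmhofer and Enss [1], which extends Klich's trace formula [4] and its application to Fermi polarons [5] to condensed gases. The derivation rests on two premises: the bosons do not interact, and the zero mode has a sharp occupation. The second is needed because the condensate of a grand canonical ideal gas fluctuates macroscopically [6]. It is not evident what a weak repulsion does to the result. The repulsion acts on infinitely many particles and changes the spectrum at long wavelengths. Moreover, the ideal condensate is infinitely compressible, so the repulsion alone decides how its density is distributed.

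Here both premises are removed. Starting from the Gibbs state of bosons with a repulsive pair potential, we prove that the overlap tends to the bosonic FDA in the dilute limit, below, at and above the critical temperature. The sharp condensate density comes out as a consequence of the interaction.

Earlier treatments at nonzero temperature either use an ideal gas [1, 2, 7] or are variational [8, 9]. Rigorous derivations of polaron models [10–12] concern nearly pure condensates in mean-field or Gross–Pitaevskii scalings. For the gas without an impurity, a mean-field repulsion is known to suppress the grand canonical fluctuations [13], and local counting statistics have recently been obtained in the mean-field scaling [14]. The description by loops and interlacements that appears below is known for ideal and mean-field gases [15, 16] and underlies a variational formula for the interacting free energy [17]. Our one substantial input is an upper bound on the free energy [18, 19].

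*Outline.* Section II states the theorem and describes the method. Section III gives its consequences for polaron spectra, and Section IV lists what remains open. Four appendices contain the proofs.

*Terminology note.* "Condensate density" refers to a parameter of the local state around the impurity. Long-range order in the interacting gas is neither assumed nor claimed.

## II. Method

### A. The bosonic FDA

We set $\hbar=2m_B=1$ and $h_0=-\Delta$. The kernel of $e^{-sh_0}$ on $\mathbb R^3$ is $p_s(x)=(4\pi s)^{-3/2}e^{-x^2/4s}$. Fix a density $n>0$ and an inverse temperature $0<\beta<\infty$. The ideal gas has critical density, condensate density and occupation operator

$$
n_c=\sum_{k\ge1}p_{k\beta}(0),\qquad n_0=(n-n_c)_+,\qquad n_B=(z_0^{-1}e^{\beta h_0}-1)^{-1},
$$

where the fugacity $z_0\le1$ solves $\sum_k z_0^kp_{k\beta}(0)=n-n_0$.

For an impurity potential $V$, put

$$
M=e^{ith_0}e^{-it(h_0+V)}-1,\qquad K=n_B^{1/2}Mn_B^{1/2},\qquad \Phi_0=\sqrt{n_0}.
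$$

The formula of Ref. [1] is $S_{\rm FDA}=S_0S_{\rm t}S_{\rm c}$, with

$$
\begin{aligned}
S_0&=\exp\langle\Phi_0|M|\Phi_0\rangle,\qquad S_{\rm t}=\det(1-K)^{-1},\\
S_{\rm c}&=\exp\langle\Phi_0|Mn_B^{1/2}(1-K)^{-1}n_B^{1/2}M|\Phi_0\rangle .
\end{aligned}\tag{1}
$$

The ratio of determinants in the original form of $S_{\rm c}$ has been evaluated here as a rank-one perturbation. Expressions containing a constant function are defined by inserting $e^{-\eta x^2}$ and letting $\eta\to0$. Appendix C shows that all terms exist.

### B. The interacting gas

Consider $N=nL^3$ bosons on a torus of side $L$, with

$$
H=-\sum_j\Delta_j+\sum_{i<j}v(x_i-x_j),\qquad v(x)=a_B^{-2}v_1(x/a_B).
$$

Here $v_1\ge0$ is bounded, radial, supported in $|x|\le R_1$, and has scattering length one. Thus $v$ has scattering length $a_B$. By scaling, $a_B\to0$ is the limit $na_B^3\to0$ at fixed $T/T_c$, with $V$ and $t$ fixed in units set by the density.

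Let $\langle\cdot\rangle$ be the canonical Gibbs state of $H$, or a grand canonical one with mean particle number $N$. With $\mathscr V=\sum_jV(x_j)$, the overlap and the injection spectrum are given by

$$
S(t)=\langle e^{itH}e^{-it(H+\mathscr V)}\rangle=\int e^{-i\omega t}A(d\omega).
$$

**Theorem 1.** *Let $V$ be real, bounded and compactly supported. In both ensembles, and for every $t_0<\infty$,*

$$
\lim_{a_B\to0}\ \limsup_{L\to\infty}\ \sup_{|t|\le t_0}|S(t)-S_{\rm FDA}(t)|=0. \tag{2}
$$

By Lévy's continuity theorem, $A$ then converges weakly to the FDA spectrum.

The input is Theorem 1.1 of Ref. [19], which sharpens a result of Yin [18]. It holds for non-negative, radial, compactly supported potentials in $L^3$. For $\beta n^{2/3}$ bounded below and $na_B^3$ small, the canonical free energy density on the torus satisfies, in the thermodynamic limit,

$$
f\le f_0+4\pi a_B(2n^2-n_0^2)+Ca_Bn^2(na_B^3)^{1/7}, \tag{3}
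$$

where $\beta f_0=\sup_{z<1}\big[n\log z-\sum_kz^kp_{k\beta}(0)/k\big]$.

### C. Imaginary time

In the Feynman–Kac representation [20], the gas is a random collection of paths $w_j$ of duration $\beta$, joined into loops. We call these paths *legs* and write $P$ and $E$ for their law and expectation.

A bounded measurable function $\varphi\ge0$ of a leg in $\mathbb R^3$ is *admissible* if it vanishes on legs that avoid some fixed ball and

$$
\|\varphi\|:=\sup_w\int\varphi(w-x)\,dx<\infty .
$$

On the torus, $\varphi$ is summed over all lifts of the leg. Let $g=1-e^{-\varphi}$ and define

$$
\begin{aligned}
\Gamma(\varphi)&=\sum_{k\ge1}\frac{z_0^k}{k}\int dx\int\mathbb W^{k\beta}_{xx}(dw)\Big[1-\prod_{i=1}^k(1-g(w_i))\Big],\\
\kappa(\varphi)&=\int dx\;\mathbb E_x\Big[g(w_1)\prod_{i\ge2}(1-g(w_i))\Big].
\end{aligned}
$$

Here $\mathbb W^s_{xy}$ is the Wiener measure of mass $p_s(x-y)$, $\mathbb E_x$ refers to Brownian motion with generator $\Delta$ started at $x$, and $w_1,w_2,\dots$ are the consecutive legs of the path. Note that $\Gamma\le(n-n_0)\|\varphi\|$ and $\kappa\le\|\varphi\|$.

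**Theorem 2.** *For admissible $\varphi$, in the order of limits of Eq. (2),*

$$
E\exp\Big(-\sum_j\varphi(w_j)\Big)\longrightarrow e^{-\Gamma(\varphi)-n_0\kappa(\varphi)} . \tag{4}
$$

The proof of Theorem 1 has three steps.

1. By (3), the relative entropy per volume with respect to the ideal gas tends to zero. This forces every limit of the left side of (4) to be a mixture of the expressions $e^{-\Gamma-\theta\kappa}$ over densities $\theta$ (Appendix A).
2. Two-body collisions show that such a mixture costs an additional free energy $4\pi a_B\operatorname{Var}\theta$ per volume. The bound (3) leaves no room for this cost, which proves Theorem 2 (Appendix B).
3. Real times and attractive potentials are boundary values of a bounded analytic function. Passivity of the Gibbs state controls these boundary values uniformly in $L$ and $v$ (Appendix C).

## III. Results

### A. Choice of ensemble

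Write $S_0S_{\rm c}=e^{n_0\mathcal F(t)}$. In a grand canonical *ideal* gas below $T_c$, the condensate density is exponentially distributed [1, 6], which gives

$$
S_{\rm t}(t)\big/\big(1-n_0\mathcal F(t)\big).
$$

By Theorem 1, the grand canonical *interacting* gas gives $S_{\rm t}(t)\,e^{n_0\mathcal F(t)}$ as $a_B\to0$. The two limits in (2) therefore do not commute in this ensemble. When the thermodynamic limit comes first, the prescription of Ref. [1], including its correlation factor, is the correct one.

### B. Contact interaction

Theorem 1 allows any impurity scattering length $a$, including unitarity. To reach zero range, let $V$ have a zero-energy resonance and no zero eigenvalue, and put

$$
V_r(x)=(1+\lambda r)\,r^{-2}V(x/r).
$$

A square well of radius $1$ and depth $\pi^2/4$ is an example. As $r\to0$, the operator $h_0+V_r$ converges in the norm resolvent sense to the contact Hamiltonian $h_a$. Every $a^{-1}\in\mathbb R$ is obtained for some $\lambda$ [21, Sec. I.1.2].

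**Corollary 1.** *In the successive limits $L\to\infty$, $a_B\to0$ and $r\to0$, the overlap converges for each $t$ to (1) with $h_0+V$ replaced by $h_a$.*

The injection spectra computed numerically in Ref. [1], including those that show thermal narrowing, are thus weak limits of spectra of an interacting gas.

### C. Mobile impurities and ejection

Let the impurity have mass $m_I$ and initial momentum zero. Let $\xi$ be a Brownian motion started at the origin, with generator $\Delta/2m_I$, and set

$$
\varphi_\xi(w)=\int_0^\tau V(w(s)-\xi_s)\,ds .
$$

A static impurity corresponds to $\xi=0$.

**Corollary 2.** *Let $V\ge0$ be bounded and compactly supported. In the order of limits of Eq. (2), the injection spectrum converges weakly to the probability measure $A_\infty$ determined by*

$$
\hat A(\tau):=\int e^{-\tau\omega}A_\infty(d\omega)=\mathbb E_\xi\,e^{-\Gamma(\varphi_\xi)-n_0\kappa(\varphi_\xi)},\qquad0\le\tau\le\beta . \tag{5}
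$$

*For a static impurity in the canonical ensemble, the ejection spectrum converges weakly to the measure with Laplace transform $\hat A(\beta-\tau)/\hat A(\beta)$.*

Equation (5) averages the imaginary-time FDA over the paths of the impurity and includes recoil exactly. Both corollaries are proved in Appendix D.

## IV. Outlook

We have derived the bosonic FDA from the Gibbs state of a dilute interacting gas in infinite volume. The proof gives no rate of convergence. It does not reach times of order $1/(na_B)$, where the sound modes should matter. It also requires the range of the impurity potential to be large compared with $a_B$; when the two are comparable, short-range correlations near the impurity become important [22]. Hard cores are excluded because the bound (3), as quoted, does not cover them. For mobile impurities with attractive coupling, the missing ingredient is an analogue of Lemma 4 below.

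## Appendix A: Local limit of the loop gas

### 1. Relative entropy

Let $Q$ be the Poisson process of rooted loops on the torus with intensity $\sum_k k^{-1}z^k\int dx\,\mathbb W^{k\beta}_{xx}$, where $z<1$. It represents the grand canonical ideal gas, with partition function $\Xi_z$. Let $\mathcal N$ be the number of legs and $U=\sum_{i<j}\int_0^\beta v(w_i-w_j)\,ds$. Then [20]

$$
dP=c(\mathcal N)\,e^{-U}dQ .
$$

In the canonical ensemble, $c=\Xi_zz^{-N}Z_N^{-1}\mathbf 1(\mathcal N=N)$, with $Z_N$ the interacting partition function. In the grand canonical one, $c=\Xi_z(z'/z)^{\mathcal N}/\Xi'$, where $\Xi'\ge z'^NZ_N$. In both cases,

$$
\mathcal E:=E\log c(\mathcal N)\le\log\Xi_z-N\log z-\log Z_N .
$$

Choose $z=z(a_B)\to z_0$ so that the supremum defining $\beta f_0$ is attained up to $a_B^2$. If $L\to\infty$ fast enough as $a_B\to0$, Eq. (3) gives

$$
\mathcal E/L^3\le4\pi\beta a_B(2n^2-n_0^2)+o(a_B). \tag{A1}
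$$

It suffices to prove all statements along such *dilute sequences*. Unspecified limits refer to them.

The relative entropy of $P$ with respect to $Q$ is $\mathcal E-EU\le\mathcal E$. Hence, for any random variable $X$,

$$
EX\le\mathcal E+\log E_Qe^X. \tag{A2}
$$

Fix an integer $\ell$. Call a loop *short* if it has $k\le\ell$ legs, and let $N_k$ count these loops. Under $Q$, $N_k$ is a Poisson variable with some mean $\bar N_k$. Applying (A2) to $\lambda|N_k-\bar N_k|$, with $0<\lambda\le1$, gives

$$
E|N_k-\bar N_k|\le(\mathcal E+\log2)/\lambda+\lambda\bar N_k .
$$

Consequently,

$$
N_k/L^3\to z_0^kp_{k\beta}(0)/k\quad\text{in }L^1(P). \tag{A3}
$$

Cut every other loop, starting from its root, into *pieces* of between $\ell$ and $2\ell$ legs. Piece $j$ has $k_j$ legs and, lifted to $\mathbb R^3$, a displacement $d_j$.

Multiplication by $2^{-3/2}e^{d^2/8s}$ turns $p_s(d)$ into $p_{2s}(d)$. Applied to all pieces of a $k$-loop, it changes the total mass from $\operatorname{tr}e^{-k\beta h_0}$ to the smaller value $\operatorname{tr}e^{-2k\beta h_0}$. The exponential formula for Poisson processes and (A2) therefore yield

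$$
E\sum_j\frac{d_j^2}{8k_j\beta}\le\mathcal E+\tfrac32\log2\cdot E\,\#\{\text{pieces}\}. \tag{A4}
$$

The same bound holds if all loops are cut into single legs.

### 2. Long bridges

Consider a Brownian bridge in $\mathbb R^3$ with $k$ legs and displacement $d$. Put $g_i=g(w_i-x)$ and

$$
u(x)=\mathbb E\Big[1-\prod_i(1-g_i)\Big].
$$

Call a leg *inner* if it has at least $k^{3/4}$ legs on either side. Let $\vartheta_i$ be the probability density of the starting point of leg $i$, and let $\vartheta=\sum_{i\ \rm inner}\vartheta_i$. Then $\vartheta$ does not depend on $\varphi$, and $\sup\vartheta\le Ck^{-3/8}$.

**Lemma 1.** *For fixed $b$, $k^{-1}\int|u-\kappa\vartheta|\,dx\to0$ as $k\to\infty$, uniformly in $d^2\le bk\beta$.*

*Proof.* Write

$$
u=\sum_i\mathbb E\Big[g_i\prod_{i'>i}(1-g_{i'})\Big].
$$

Each term has integral at most $\|\varphi\|$, so the legs that are not inner contribute $o(k)$.

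For inner $i$, restrict the product to $i'\le i+m$. Suppose $r$ legs lie between $i$ and $i'$. Given the increments within these two legs, their offset has a Gaussian density bounded by $C[r^{-3/2}+(k-2-r)^{-3/2}]$. The restriction therefore costs at most

$$
\sum_{i'>i+m}\int\mathbb E[g_ig_{i'}]\,dx\le C\|\varphi\|^2(m^{-1/2}+k^{-3/8}).
$$

Now place the start of the bridge at the origin. Let $y$ be the starting point of leg $i$ and $T$ the remaining time. Given $y$, the next $m+1$ legs have density

$$
p_{T-(m+1)\beta}(d-y-e)\big/p_T(d-y)
$$

relative to free Brownian motion, where $e$ is their total increment. The vector $d-y$ is Gaussian, with squared mean at most $bT$ and variance at most $2T$ per coordinate. Since $T\ge k^{3/4}\beta$, the density tends to one in probability, hence in $L^1$, uniformly in $i$ and $d$.

Up to $o(1)$ in $L^1(dx)$, the restricted term is thus $\vartheta_i*\psi_m$. Here $\psi_m\ge0$ is a fixed function whose integral $\kappa_m$ is $\kappa$ with the product restricted in the same way. The width of the Gaussian $\vartheta_i$ diverges uniformly, so $\|\vartheta_i*\psi_m-\kappa_m\vartheta_i\|_1\to0$. Sum over $i$, let $k\to\infty$, and then use $\kappa_m\downarrow\kappa$. ∎

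### 3. Limit points are mixtures

**Lemma 2.** *Every dilute sequence has a subsequence and a probability measure $\nu$ on $[0,\infty)$, with mean at most $n_0$, such that for all admissible $\varphi$*

$$
E\,e^{-\sum_j\varphi(w_j)}\to\int e^{-\Gamma(\varphi)-\theta\kappa(\varphi)}\,\nu(d\theta). \tag{A5}
$$

*Proof.* Let $\mathcal S$ record $N_1,\dots,N_\ell$ and the length, starting point and displacement of every piece. Given $\mathcal S$, the short loops and the pieces are independent under $Q$, and the pieces are Brownian bridges.

Put $O_x=e^{-\sum_j\varphi(w_j-x)}$ and $Y=\int O_x\,dx$, integrated over the torus. Replacing one loop or piece with $k$ legs changes $Y$ by at most $k\|\varphi\|$. McDiarmid's inequality [23] gives, for real $\lambda$,

$$
E_Q\big(e^{\lambda(Y-E_Q(Y|\mathcal S))}\,\big|\,\mathcal S\big)\le e^{\lambda^2\ell\mathcal N\|\varphi\|^2/4}.
$$

Insert this in (A2), optimize over $\lambda$, and use translation invariance:

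$$
\big|EO_0-E\,E_Q(O_0|\mathcal S)\big|\le\|\varphi\|\sqrt{\ell n\mathcal E/L^3}\to0 .
$$

By independence,

$$
E_Q(O_0|\mathcal S)=\prod_{k\le\ell}(1-c_k/L^3)^{N_k}\prod_j(1-u_j(0)),
$$

where $c_k$ is the expectation of $\int(1-O_x)\,dx$ for a single $k$-loop.

At fixed $\ell$, a short loop or a piece with $d_j^2\le bk_j\beta$ has diameter comparable to $L$ only with vanishing probability. We may therefore evaluate $c_k$ and these $u_j$ in $\mathbb R^3$ and periodize. By (A3), the first product converges in probability to $e^{-\Gamma_\ell}$, where $\Gamma_\ell$ is the part of $\Gamma$ with $k\le\ell$.

For the second product, define $\Theta_\ell=\sum_j\vartheta_j(0)$. Translation invariance gives

$$
E\Big|\sum_ju_j(0)-\kappa\Theta_\ell\Big|\le L^{-3}E\sum_j\int|u_j-\kappa\vartheta_j|\,dx .
$$

By (A4), pieces with $d_j^2>bk_j\beta$ contain on average at most $C(\ell\mathcal E+N)/b$ legs. Each of these legs contributes at most $2\|\varphi\|$. Lemma 1 applies to the other pieces. The right side thus vanishes if we take the dilute limit, then $\ell\to\infty$, then $b\to\infty$.

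The same holds for $E\sum_ju_j(0)^2$, because $u^2\le|u-\kappa\vartheta|+\kappa u\sup\vartheta$. Since $|\prod(1-u_j)-e^{-\sum u_j}|\le\sum u_j^2$, we obtain

$$
\lim_{\ell\to\infty}\limsup\big|EO_0-e^{-\Gamma}Ee^{-\kappa\Theta_\ell}\big|=0 .
$$

Finally, (A3) implies $\limsup E\Theta_\ell\le n-\sum_{k\le\ell}z_0^kp_{k\beta}(0)$, and the right side tends to $n_0$. The laws of $\Theta_\ell$ are therefore tight, and they do not depend on $\varphi$. A diagonal subsequence gives $\nu$. ∎

If $n_0=0$, this already proves Theorem 2.

### 4. Expansion formulas

Define $G(x,y)=\int\mathbb W^\beta_{xy}(dw)\,g(w)$ and $\tilde n=\sum_{k\ge0}z_0^{k+1}e^{-k\beta h_0}$. Expanding the products in $\Gamma$ and $\kappa$ and summing over the gaps between the factors $g$ gives

$$
\Gamma=\sum_{r\ge1}\frac{(-1)^{r-1}}r\operatorname{tr}(G\tilde n)^r,\qquad
\kappa=\sum_{r\ge1}(-1)^{r-1}\langle1|G(\tilde nG)^{r-1}|1\rangle . \tag{A6}
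$$

The second formula is needed and asserted only for $z_0=1$.

Both series converge absolutely if $\epsilon:=\|g\|_\infty+n_c\|\varphi\|<1$. Indeed, $\tilde nG1\le\epsilon$ pointwise, so the $r$th matrix element is at most $\|\varphi\|\epsilon^{r-1}$. In the trace, either all gaps are empty or the kernel of one gap can be bounded by $n_c$. This gives the bound $(r+1)n_c\|\varphi\|\epsilon^{r-1}$.

## Appendix B: The condensate density is sharp

Now let $n_0>0$, so that $z_0=1$. We show that $\nu$ is concentrated at $n_0$.

The argument is a path-space counterpart of Dyson's lemma [24], which underlies Seiringer's lower bound on the free energy [25]. Its advantage here is that it works on a length scale independent of $a_B$.

### 1. Cost of pair collisions

Divide $[0,\beta]$ into slices of length $\delta$. Let $\mathcal G$ record the loop structure and the positions and lifted displacements at all multiples of $\delta$. On $\mathcal G$, the density of $P$ with respect to $Q$ is $c(\mathcal N)E_Q(e^{-U}|\mathcal G)$. Positivity of relative entropy gives

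$$
\mathcal E\ge-E\log E_Q(e^{-U}|\mathcal G).
$$

Given $\mathcal G$, all path segments are independent bridges under $Q$. In each slice, select *disjoint* pairs of segments by a fixed rule based on their endpoints, and drop all other interactions. A pair with initial and final relative positions $x$ and $y$ contributes a factor at most $1-q(x,y)$, where

$$
q(x,y)=1-\mathbb E^{x\to y}\exp\Big(-\int_0^\delta v(B_s)\,ds\Big)
$$

and $B$ has generator $2\Delta$. All slices have the same law, by invariance under time shifts along the loops. Hence

$$
\mathcal E\ge\frac\beta\delta\,E\sum_{\text{pairs in the first slice}}q(x,y). \tag{B1}
$$

**Lemma 3.** *Let $R=R_1a_B$, and let $\sigma$ be the first time the unconditioned motion $B$ reaches the sphere of radius $R$. For fixed $0<\eta<\delta$, uniformly in $x$ and for bounded $y$,*

$$
q(x,y)\,p_{2\delta}(x-y)\ge(1-o(1))\frac{a_B}R\,\mathbb E_x\big[\mathbf 1(\sigma\le\delta-\eta)\,p_{2(\delta-\sigma)}(y)\big].
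$$

*Proof.* The function $\mathbb E_xe^{-\int_0^\infty v}$ is the zero-energy scattering solution [26]. On the sphere it equals $1-a_B/R$, and $a_B/R=1/R_1$ is constant.

Start $B$ on the sphere and set $\varepsilon=R$. The probability of visiting the ball after time $\varepsilon$ is at most $\mathbb E(R/|B_\varepsilon|)\le CR/\sqrt\varepsilon\to0$. Also $|B_\varepsilon|\le\varepsilon^{1/4}$ with probability tending to one. Therefore

$$
\mathbb E\Big[\big(1-e^{-\int_0^\varepsilon v}\big)\mathbf 1(|B_\varepsilon|\le\varepsilon^{1/4})\Big]\ge(1-o(1))\,a_B/R .
$$

In $q$, keep only the interaction during $[\sigma,\sigma+\varepsilon]$ and apply the strong Markov property. On the above event, the remaining kernel $p_{2(\delta-\sigma-\varepsilon)}(y-B_{\sigma+\varepsilon})$ equals $(1+o(1))\,p_{2(\delta-\sigma)}(y)$ uniformly. ∎

For $|x|>R$, the hitting time has density

$$
\frac R{|x|}\,\frac{|x|-R}{\sqrt{8\pi s^3}}\,e^{-(|x|-R)^2/8s}\ \ge\ 8\pi R\,(1-R/|x|)\,p_{2s}(x).
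$$

For $|x|\le R$, $\sigma$ tends to zero in probability. Lemma 3 thus has two consequences.

**(a)** Take $\delta=\beta$ and fix $r\le1/2$ and $b$. If $|x|\le\sqrt3\,r$ and $|y|\le1+2b$, then eventually $q\ge c_b\,a_B/r$, where $c_b>0$ does not depend on $r$.

**(b)** Define

$$
I(x,y)=\frac1{p_{2\delta}(x-y)}\int_0^\delta p_{2s}(x)\,p_{2(\delta-s)}(y)\,ds .
$$

Let $I'\ge0$ be continuous with compact support in $\{x\ne0\}$, and suppose $I'<I$ on that support. Then eventually $q\ge8\pi a_BI'$.

### 2. Limiting point process

Regard the first slice as a point process of starting points $x_j=w_j(0)$, marked by their displacements. Write $y_j=w_j(\delta)$.

The functional $e^{-\Gamma-\theta\kappa}$ is the Laplace functional of such a process, $\Pi_\theta$. The first factor belongs to a Poisson process of loops. The second belongs to the limit, as $k\to\infty$, of a Poisson process of $k$-leg Brownian paths with intensity $\theta/k$; these are the interlacements of Refs. [15, 16].

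Bounded continuous test functions with compact support in $x_j$ are admissible. By (A5), the marked process therefore converges in distribution to the mixture $\int\Pi_\theta\,\nu(d\theta)$.

The factorial moments of $\Pi_\theta$ can be read off from (A6). For $\delta\le\beta/2$, put $\gamma_{ij}=\sum_{k\ge1}p_{k\beta-\delta}(y_i-x_j)$. Relative to $\prod_ip_\delta(x_i-y_i)\,dx_idy_i$, their densities are

$$
\begin{aligned}
m_1&=\gamma_{11}+\theta,\\
m_2&=(\gamma_{11}+\theta)(\gamma_{22}+\theta)+\gamma_{12}\gamma_{21}+\theta(\gamma_{12}+\gamma_{21}),\\
m_3&\le C(1+\theta)^3 .
\end{aligned}\tag{B2}
$$

In particular, the starting points have density $n_c+\theta$.

### 3. The mean

We must exclude that particles disappear into rare dense clusters. Call a leg *slow* if its displacement is at most $b$. By (A4) for single legs, the other legs have density at most $C/b^2$.

Pack the torus with cubes of side $r$. Within each cube, pair up all but at most one of the $\mathcal N_{\rm slow}$ slow legs starting there. Equation (B1) with $\delta=\beta$, together with (a) and (A1), gives

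$$
\limsup\,r^{-3}E(\mathcal N_{\rm slow}-1)_+\le Cr/c_b .
$$

Since $\min(m,1)=m-(m-1)_+$, a given closed cube contains a starting point with probability asymptotically at least $r^3(n-C/b^2-Cr/c_b)$.

This event is closed in the topology of point configurations. Its limiting probability is at most $r^3(n_c+\int\theta\,d\nu)$. Let $r\to0$ and then $b\to\infty$. Together with Lemma 2, this yields

$$
\int\theta\,\nu(d\theta)=n_0. \tag{B3}
$$

### 4. The variance

Let $r=\delta^{1/4}$. Select a pair if its starting points are closer than $r$ and every other starting point is farther than $r$ from both. These pairs are disjoint.

Take a continuous, compactly supported $\psi\ge0$ with $\int\psi=1$, and define

$$
\Psi_I=\tfrac12\sum_{\text{ordered selected pairs}}\psi(x_i)\,I(x_i-x_j,\,y_i-y_j).
$$

By (B1), (b) and translation invariance, eventually $\mathcal E/L^3\ge8\pi a_B(\beta/\delta)E\Psi_{I'}$. The functional $\Psi_{I'}$ is non-negative and lower semicontinuous. Passing to the limit and then letting $I'\uparrow I$ gives

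$$
\liminf\frac{\mathcal E}{a_BL^3}\ge\frac{8\pi\beta}\delta\int\Pi_\theta(\Psi_I)\,\nu(d\theta). \tag{B4}
$$

Now consider the measure

$$
\mu_\delta=\delta^{-1}\psi(x_1)\,I(x_1-x_2,y_1-y_2)\prod_{i=1,2}p_\delta(x_i-y_i)\,dx_idy_i .
$$

It has mass one, because $\iint p_{2\delta}(x-y)I(x,y)\,dx\,dy=\delta$. Under it, the mutual distances of the four points are of order $\sqrt\delta\ll r$. Bounding the effect of a third particle by $m_3$, we find

$$
\delta^{-1}\Pi_\theta(\Psi_I)\ge\tfrac12\int\mathbf 1(|x_1-x_2|<r)\big[m_2-Cr^3(1+\theta)^3\big]d\mu_\delta .
$$

As $\delta\to0$, every $\gamma_{ij}$ is bounded and tends to $n_c$ in $\mu_\delta$-probability. The right side therefore tends to $\frac12[2(n_c+\theta)^2-\theta^2]$. Fatou's lemma in (B4), followed by (B3), gives

$$
\liminf\frac{\mathcal E}{a_BL^3}\ge4\pi\beta\Big[2n^2-n_0^2+\int(\theta-n_0)^2\,\nu(d\theta)\Big].
$$

Comparison with (A1) shows that $\nu=\delta_{n_0}$. This holds for every subsequence, which proves Theorem 2. ∎

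## Appendix C: Continuation to real time

Decompose $V=V_+-V_-$ and put $W=\zeta_+V_++\zeta_-V_-$ and $\mathscr W=\sum_jW(x_j)$. On the domain

$$
\mathcal U=\{0\le\operatorname{Re}\tau\le\beta/2,\ \operatorname{Re}\zeta_\pm\ge0\}
$$

define

$$
F(\tau,\zeta_+,\zeta_-)=Z_N^{-1}\operatorname{tr}\,e^{-(\beta-\tau)H}e^{-\tau H-\mathscr W}.
$$

In the grand canonical case, average this over the particle number. Then $S(t)=F(it,it,-it)$.

At fixed particle number $\mathscr W$ is bounded, so $F$ is continuous on $\mathcal U$ and analytic inside. Since $\|e^{-\mathscr W/m}\|\le1$, the Trotter formula and Hölder's inequality for traces give $|F|\le1$.

### 1. Convergence in the interior

Set

$$
\tilde M=e^{-\tau h_0-W}-e^{-\tau h_0},\qquad D=n_B^{1/2}e^{\tau h_0/2},\qquad\tilde K=D\tilde MD .
$$

Duhamel's formula gives

$$
\begin{aligned}
\tilde M={}&-\int_0^1e^{-s\tau h_0}We^{-(1-s)\tau h_0}\,ds\\
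&+\int_{0<s<s'<1}e^{-s\tau h_0}We^{-(s'-s)(\tau h_0+W)}We^{-(1-s')\tau h_0}\,ds\,ds' .
\end{aligned}
$$

The symbol of $D$ obeys $|D(k)|^2\le C(1+k^{-2})e^{-\beta k^2/2}$, which is integrable in three dimensions. Hence $De^{-s\tau h_0}\mathbf 1_{\operatorname{supp}V}$ is Hilbert–Schmidt. Also $e^{-s\tau h_0}1=1$.

It follows that $\tilde K$ is trace class, that $D\tilde M|1\rangle$ and $\langle1|\tilde MD$ are square integrable, and that $\langle1|\tilde M|1\rangle$ is finite. In the corresponding norms, all are continuous on $\mathcal U$ and analytic inside.

Write $\tau'=\operatorname{Re}\tau$. We have $1-\tilde K=1+n_B-De^{-\tau h_0-W}D$, where the middle exponential is a contraction. Using convexity in the last step,

$$
\operatorname{Re}(1-\tilde K)\ge1-n_B(e^{\tau'h_0}-1)\ge1-\tau'/\beta\ge\tfrac12 . \tag{C1}
$$

This is first obtained on vectors whose Fourier transform vanishes near zero, and it extends by density. Thus $1-\tilde K$ is invertible, and

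$$
F_\infty=\det(1-\tilde K)^{-1}\exp\Big(n_0\langle1|\tilde M+\tilde MD(1-\tilde K)^{-1}D\tilde M|1\rangle\Big)
$$

is continuous on $\mathcal U$ and analytic inside. Conjugation with $e^{ith_0/2}$ shows that $F_\infty(it,it,-it)=S_{\rm FDA}(t)$.

For positive $\tau$ and $\zeta_\pm$, the Feynman–Kac formula identifies $F$ with the left side of (4), for $\varphi(w)=\tau^{-1}\int_0^\tau W(w(s))\,ds$. In this case

$$
G=-\tilde Me^{-(\beta-\tau)h_0},\qquad e^{-(\beta-\tau)h_0}\tilde n=D^2 .
$$

For small $\zeta_\pm$, the series (A6) therefore sum to $e^{-\Gamma-n_0\kappa}=F_\infty$. Theorem 2 gives $F\to F_\infty$ on an open set of real parameters. By Vitali's theorem, this convergence holds throughout the interior of $\mathcal U$.

### 2. Particle number near the impurity

Choose a smooth, compactly supported $\chi_1$ equal to one on $\operatorname{supp}V$. Let $\chi=\chi_1^2$, so that $|\nabla\chi|^2\le C\chi$, and put $\mathscr X=\sum_j\chi(x_j)$. Denote by $\langle\cdot\rangle_s$ the Gibbs state evolved for a time $s$ with $H+\mathscr V$.

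**Lemma 4.** *We have $\langle\mathscr X\rangle_s\le2n\,e^{C|s|}\int\chi$, where $C$ depends only on $\chi$ and $\|V\|_\infty$.*

*Proof.* It suffices to prove $m(s)\le2m(0)e^{C|s|}$ for $m(s)=\langle\mathscr X\rangle_s$ at fixed particle number. Energy conservation gives

$$
\Delta E:=\langle H\rangle_s-\langle H\rangle_0=\langle\mathscr V\rangle_0-\langle\mathscr V\rangle_s\le\|V\|_\infty\big(m(0)+m(s)\big).
$$

The pair interaction commutes with $\mathscr X$, so

$$
e^{-i\lambda\mathscr X}He^{i\lambda\mathscr X}=H+\lambda\,i[H,\mathscr X]+\lambda^2\sum_j|\nabla\chi(x_j)|^2 .
$$

No unitary operation lowers the mean energy of a Gibbs state [27]. Apply this to the time evolution followed by $e^{i\lambda\mathscr X}$. Since $\dot m=\langle i[H,\mathscr X]\rangle_s$, we obtain

$$
\Delta E+\lambda\dot m+C\lambda^2m\ge0\qquad\text{for all real }\lambda .
$$

Thus $\dot m^2\le4Cm\,\Delta E$, and so $|\dot m|\le C'(m(0)+m)$. Gronwall's lemma completes the proof. ∎

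### 3. Boundary values

Let $V$ and $V'$ be bounded potentials supported where $\chi_1=1$, with overlaps $S_V$ and $S_{V'}$. The Gibbs state commutes with $H$. Duhamel's formula and the Cauchy–Schwarz inequality therefore give

$$
\begin{aligned}
|\partial_tS_V(t)|&\le\|V\|_\infty\big(\langle\mathscr X\rangle_0\langle\mathscr X\rangle_{t,V}\big)^{1/2},\\
|S_V(t)-S_{V'}(t)|&\le\|V-V'\|_\infty\Big|\int_0^t\big(\langle\mathscr X\rangle_{s,V'}\langle\mathscr X\rangle_{s-t,V}\big)^{1/2}ds\Big| .
\end{aligned}
$$

By Lemma 4, these are local Lipschitz bounds, uniform in $L$ and $a_B$.

For $t\ne0$, the value $F(it,is_+,is_-)$ is the overlap at time $t$ for the potential $(s_+V_++s_-V_-)/t$. The boundary values of $F$ are thus equicontinuous near $P_t=(it,it,-it)$.

A bounded analytic function on a product of a strip and two half-planes, continuous up to the boundary, is the iterated Poisson integral of its boundary values. As an interior point $P'$ approaches $P_t$, the Poisson kernels concentrate at $P_t$. Since $|F|\le1$, it follows that $|F(P')-F(P_t)|\to0$ uniformly in $L$ and $a_B$.

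Now $F(P')\to F_\infty(P')$ along the dilute sequence, and $F_\infty$ is continuous. Hence $S(t)\to S_{\rm FDA}(t)$ for each $t\neq0$, and trivially for $t=0$. The Lipschitz bound in $t$ makes the convergence locally uniform. This proves Theorem 1. ∎

## Appendix D: Proofs of the corollaries

### 1. Zero range

Let $h=h_0+V_r$. For large fixed $c$, put $\mathcal R_0=(h_0+c)^{-1}$ and $\mathcal B=(h+c)^{-1}-\mathcal R_0$.

The proof of Theorem I.1.2.5 in Ref. [21] provides a factorization $\mathcal B=A_rT_rA_r^*$, in which $T_r$ converges in norm as $r\to0$. The operator $A_r$ has the momentum-space kernel

$$
(2\pi)^{-3/2}(k^2+c)^{-1}e^{-irk\cdot y}\,|V(y)|^{1/2}.
$$

Write $U_t=e^{-ith}$, $U^0_t=e^{-ith_0}$ and $\tilde M_t=U_t-U_t^0$. Differentiating $U_{t-s}(h+c)^{-1}\mathcal R_0U^0_s$ in $s$ and integrating gives

$$
\tilde M_t\mathcal R_0^2=\mathcal B\mathcal R_0U_t^0-U_t\mathcal B\mathcal R_0+i\int_0^tU_{t-s}\mathcal BU^0_s\,ds . \tag{D1}
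$$

Multiply from the left by $\mathcal R_0^2$. Substitute $\mathcal R_0^2U_u=\mathcal R_0^2U_u^0+\mathcal R_0^2\tilde M_u$ and use the transpose of (D1). This writes $\mathcal R_0^2\tilde M_t\mathcal R_0^2$ as a finite sum of terms of the forms

$$
\phi(h_0)\,\mathcal B\,\phi'(h_0)\qquad\text{and}\qquad\phi(h_0)\,\mathcal BU_u\mathcal B\,\phi'(h_0),
$$

or integrals of such terms over bounded time intervals. The functions $\phi$ and $\phi'$ are bounded and continuous.

As $r\to0$, the operators $A_r$ and $n_B^{1/2}(h_0+c)^2\phi(h_0)A_r$ converge in Hilbert–Schmidt norm, by dominated convergence. The vector $A_r^*1=c^{-1}|V|^{1/2}$ does not depend on $r$, and $U_u$ converges strongly.

Consequently $K$ converges in trace norm, $n_B^{1/2}M|\Phi_0\rangle$ and $\langle\Phi_0|Mn_B^{1/2}$ converge in $L^2$, and $\langle\Phi_0|M|\Phi_0\rangle$ converges. The limits are the corresponding objects for $h_a$, to which (D1) also applies. Finally, $\|(1-K)^{-1}\|\le1$ by (C1) with $\tau'=0$. All three factors in (1) therefore converge, which proves Corollary 1. ∎

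### 2. Mobile impurities and ejection

For $0\le\tau\le\beta$, the Feynman–Kac formula and translation invariance give

$$
\int e^{-\tau\omega}A(d\omega)=\mathbb E_\xi\,E\,e^{-\sum_j\varphi_\xi(w_j)} .
$$

For each continuous path $\xi$, the function $\varphi_\xi$ is admissible, with $\|\varphi_\xi\|=\tau\int V$. Theorem 2 and dominated convergence show that this expression tends to the right side of (5).

That limit lies between $e^{-n\tau\int V}$ and $1$, and it is continuous on $[0,\beta]$ by dominated convergence. Apply the continuity theorem for moment generating functions [28] to the normalized measures proportional to $e^{-\beta\omega/2}A(d\omega)$. It shows that $A$ converges vaguely to a measure satisfying (5). This measure has mass $\hat A(0^+)=1$, so the convergence is weak.

For a static impurity, cyclicity of the trace gives the detailed-balance relation [29]

$$
\int e^{-\tau\omega}A_{\rm ej}(d\omega)=\frac{\int e^{-(\beta-\tau)\omega}A(d\omega)}{\int e^{-\beta\omega}A(d\omega)} .
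$$

The same continuity argument applies to this transform, which proves Corollary 2. ∎
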